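\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hP}{\hat{\mathbf{P}}}
\newcommand{\dP}{\hat{\mathbf{P}}^{\downarrow}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\title[Entrance laws at the origin: a short proof]{Entrance laws at the origin of self-similar Markov processes: a short proof}
\author{Claude}
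\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kyprianou, Rivero, \c{S}eng\"ul and Yang on starting a self-similar Markov process in $\R^d$ from the origin. The entrance law is read off from the two-sided stationary version of the underlying Markov additive process, and convergence to it follows from the Markov renewal theorem and Baire's theorem. Three of the eight original assumptions are not needed. We also show that, when the set of angles is not compact, the convergence is locally uniform in the angle but need not be uniform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Entrance laws of self-similar Markov processes}

\section{Introduction}

Let $\s$ be a locally compact subset of $\mathbb S^{d-1}$, let $\h=\{\e^y\theta:y\in\R,\ \theta\in\s\}$ be the cone over it, and put $\h_0=\h\cup\{0\}$. A c\`adl\`ag Markov process $(X,\{\P_z:z\in\h\})$ is a self-similar Markov process (ssMp) of index $\alpha>0$ if, for every $c>0$, the law of $(cX_{c^{-\alpha}t})_{t\ge0}$ under $\P_z$ is $\P_{cz}$. The Lamperti--Kiu transform represents such a process as
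\begin{equation}\label{LK}
X_t=\e^{\xi_{\varphi(t)}}\Theta_{\varphi(t)},\qquad\text{where $\varphi$ is the inverse of } A_t=\int_0^t\e^{\alpha\xi_s}\dd s .
\end{equation}
Here $Y=(\xi,\Theta)$ is a Markov additive process (MAP) on $\R\times\s$ issued from $(\log\|z\|,\arg z)$. We write $\bP_{y,\theta}$ for its law from $(y,\theta)$ and $\hP_{y,\theta}$ for that of its dual (see Section \ref{s:prelim}), and we set
\[
\tau_x^+=\inf\{t>0:\xi_t>x\},\qquad \tau_r^\ominus=\inf\{t>0:\|X_t\|>r\}.
\]

Formula \eqref{LK} has no meaning for $z=0$. Kyprianou, Rivero, \c{S}eng\"ul and Yang \cite{KRSY} found conditions on the MAP under which the origin can be added as an entrance point. Their main theorem has five conclusions, which we list now, leaving the hypotheses for later. The first two concern the MAP.

\smallskip
{\it {\bf (C1): Conditioning to stay negative.} There are laws $\dP_{y,\theta}$, $y\le0$, $\theta\in\s$, under which $Y$ is a right continuous Markov process on $(-\infty,0]\times\s$. For $y<0$, $t\ge0$ and $\Lambda\in\mathcal F_t$,
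\[
\dP_{y,\theta}(\Lambda)=\lim_{q\downarrow0}\hP_{y,\theta}(\Lambda,\,t<\mathbf e_q\mid\tau_0^+>\mathbf e_q).
\]}

{\it {\bf (C2): Undershoots and overshoots.} There is a probability measure $\rho$ such that, for every $\theta\in\s$, the law of $(\Theta_{\tau_x^+-},\,\xi_{\tau_x^+-}-x,\,\Theta_{\tau_x^+},\,\xi_{\tau_x^+}-x)$ under $\bP_{0,\theta}$ tends weakly to $\rho$ as $x\to\infty$. In particular, $(\xi_{\tau_x^+-}-x,\Theta_{\tau_x^+-})$ and $(\xi_{\tau_x^+}-x,\Theta_{\tau_x^+})$ have limit laws $\rho^\oplus$ and $\rho^\ominus$.}

\smallskip
The next two describe the process issued from the origin.

\smallskip
{\it {\bf (C3): Time reversal.} Let $\P^\searrow_\varrho$ be the law of the transform \eqref{LK} under $\dP_{\rho^\oplus}$. Under this law $X$ has a finite lifetime $\bar\zeta$, and $X_{\bar\zeta-}=0$. The process $\widetilde X_t=X_{(\bar\zeta-t)-}$, $t<\bar\zeta$, is right continuous and Markov, starts at $0$ and never returns there. At positive times it is strong Markov, with the transitions of the ssMp killed at $\tau_1^\ominus$.}

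\smallskip
{\it {\bf (C4): The entrance law.} There is a law $\P_0$ such that:
\begin{enumerate}
\item $\P_z\to\P_0$ weakly on the Skorokhod space as $z\to0$;
\item $(X,\{\P_z:z\in\h_0\})$ is a ssMp;
\item $(X,\{\P_z:z\in\h_0\})$ is a Feller process;
\item for every $r>0$, $(X_t)_{t<\tau_r^\ominus}$ under $\P_0$ has the law of $(r\widetilde X_{r^{-\alpha}t})_{t<r^\alpha\bar\zeta}$ under $\P_\varrho^\searrow$;
\item under $\P_0$, $X$ starts at $0$ and leaves it at once.
\end{enumerate}
No other law gives a right continuous Markov extension to $\h_0$ satisfying either (3) or (5).}

\smallskip
The last one concerns the exit from a ball.

\smallskip
{\it {\bf (C5): Exit laws.} For every $r>0$, the law of $(X_{\tau_r^\ominus-},X_{\tau_r^\ominus})$ under $\P_z$ converges, as $z\to0$, to its law under $\P_0$. For $r=1$ the same holds in the coordinates $(\arg,\log\|\cdot\|)$, and the limit is $\rho$.}

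\smallskip
One point needs care. The Feller property in (C4)(3) presupposes that $\h_0$ is locally compact, which means that $\s$ is compact. The proof of convergence in \cite[Section 9]{KRSY} also takes $\s$ to be compact, as being no loss of generality. For compact $\s$ we prove (C1)--(C5) exactly as stated. For non-compact $\s$, (C4)(1) and (C5) can fail under all the hypotheses of \cite{KRSY}, as Example \ref{ex} shows. We prove that they hold whenever $\arg z$ stays in a compact subset of $\s$.

For positive ssMps the entrance problem was treated in \cite{BY,CC,BS}, among others, and for real ones in \cite{DDK}. Overshoots of MAPs with finitely many angles are studied further in \cite{DT}. The proof in \cite{KRSY} first develops a fluctuation theory for general MAPs: a Wiener--Hopf identity, the L\'evy system of the ladder process, and a theory of creeping. It uses these to compute $\rho$, and then to verify the potential identity required by Nagasawa's reversal theorem. We go in the opposite direction. We define $\P_0$ first, directly from the two-sided stationary MAP. The reversal then reduces to the strong Markov property of the dual, and (C2) becomes a corollary of (C4)(1). Excursion theory appears only to translate two of the hypotheses. Apart from textbook facts, the one external result we use is Alsmeyer's Markov renewal theorem \cite{Als}, on which \cite{KRSY} also relies.

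Several of the ideas have earlier sources. Bertoin and Savov \cite{BS} obtain the positive ssMp issued from $0$ from a two-sided, spatially stationary L\'evy process. Dereich, D\"oring and Kyprianou \cite{DDK} use the Kuznetsov measure of a MAP, in Mitro's construction \cite{Mitro}, and they prove convergence by cutting the path at the exit from a small ball, as we do. Our measure $\bP^*$ is an instance of Weil's quasi-processes \cite{Weil}, obtained from a Kuznetsov measure as in Fitzsimmons \cite{Fitz}. Section \ref{s:neg} contains a special case of the last-exit theorem of \cite{MSW}. The use of Baire's theorem is borrowed from the theory of Feller chains \cite[Chapter 6]{MT}. All that we need from these sources is proved below.

Sections \ref{s:prelim}--\ref{s:over} deal with the MAP. The theorem is stated in Section \ref{s:main}, and Section \ref{s:ex} gives the counterexample. We construct $\P_0$ in Section \ref{s:constr} and prove convergence in Section \ref{s:conv}.

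\smallskip
Notation: The expectation of $F$ under a measure $\bP$ is written $\bP[F]$. The variable $\mathbf e_q$ is exponential with rate $q$ and independent of everything else, and $(\mathcal F_t)$ is the augmented natural filtration. For a path $\omega=(\xi,\Theta)$, we denote by $\vartheta_t\omega$ its time shift and by $\omega+c$ its translate $(\xi+c,\Theta)$. Finally, $\bar\xi_t$ is the supremum of $\xi_s$ over all $s\le t$ at which the path is defined.

\part{Markov additive processes}

\section{Preliminaries}\label{s:prelim}

\subsection{Markov additive processes and ladder processes}
A MAP is a c\`adl\`ag, quasi-left continuous strong Markov process on $\R\times\s$ such that $\bP_{y,\theta}$ is the image of $\bP_{0,\theta}$ under $\omega\mapsto\omega+y$. It is \emph{upwards regular} if $\bP_{0,\theta}(\tau_0^+=0)=1$ for all $\theta$. In that case it has a local time at the maximum $\bar L$. This is a continuous additive functional of $(\Theta,\bar\xi-\xi)$ whose support is the closure of $\{t:\xi_t=\bar\xi_t\}$. The ladder height process is $(\xi^+,\Theta^+)=Y\circ\bar L^{-1}$. The excursion measures $\mathrm n_v^+$ are defined by the exit formula \cite{Mais}:
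\begin{equation}\label{exit}
\bP_{0,\theta}\Big[\sum_g W_gF(\epsilon_g)\Big]=\bP_{0,\theta}\Big[\int_0^\infty W_s\,\mathrm n^+_{\Theta_s}(F)\,\dd\bar L_s\Big].
\end{equation}
Here $W\ge0$ is predictable, $F\ge 0$, and $g$ runs over the starting times of the excursions $\epsilon_g$ from the maximum. The length of an excursion is denoted by $\zeta$. A hat marks objects attached to $\hP$.

The following assumptions are in force throughout. We keep the labels of \cite{KRSY}.
\begin{itemize}
\item[(a1)] $(Y,\bP)$ is a Feller process.
\item[(a3)] $(Y,\bP)$ and $(Y,\hP)$ are upwards regular MAPs. For some probability measure $\pi$ with full support in $\s$ and all $t\ge0$,
\begin{equation}\tag{WR}\label{WR}
\pi(\dd\theta)\bP_{0,\theta}(\xi_t\in\dd y,\Theta_t\in\dd v)=\pi(\dd v)\hP_{0,v}(-\xi_t\in\dd y,\Theta_t\in\dd\theta).
\end{equation}
\item[(a5)] $\bP_{0,\pi}[\sup_{s\le1}|\xi_s|]<\infty$.
\item[(a6)] Under $\bP$, $\Theta^+$ is nonarithmetic, aperiodic and Harris recurrent. Its invariant distribution $\pi^+$ has full support, and $\bP_{0,\pi^+}[\xi_1^+]<\infty$.
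\item[(a7)] $\hat{\mathrm n}_v^+(\zeta=\infty)>0$ for every $v\in\s$.
\end{itemize}
Both MAPs are taken to have infinite lifetime. For $\bP$ this is forced by (a6). For $\hP$ it then follows from \eqref{WR} outside a $\pi$-null set of initial angles, and killing from that set would merely be inherited by $\dP$.

We use (a7) only through the function $h(y,\theta)=\hP_{y,\theta}(\tau_0^+=\infty)$.

\begin{lemma}\label{l:h}
$h(y,\theta)>0$ for all $y<0$ and $\theta\in\s$.
\end{lemma}

\begin{proof}
Put $\tau=\tau^+_{-y}$. There is at most one infinite excursion. If it starts no later than $\tau$, then $\tau=\infty$, since by regularity new maxima follow any finite passage time. So \eqref{exit} gives
\[
h(y,\theta)=\hP_{0,\theta}(\tau=\infty)\ge\hP_{0,\theta}\Big[\int_0^{\tau}\hat{\mathrm n}^+_{\Theta_s}(\zeta=\infty)\,\dd\bar L_s\Big].
\]
This is positive because $\tau>0$ and $\bar L_t>0$ for all $t>0$.
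\end{proof}

\subsection{The ladder chain}
As in \cite{KRSY}, (a6) refers to the ladder process sampled at the points $0=\Gamma_0<\Gamma_1<\cdots$ of an independent Poisson process of some rate $q_0$. Under $\bP_{0,\theta}$ put
\[
\sigma_n=\bar L^{-1}_{\Gamma_n},\qquad S_n=\xi_{\sigma_n}=\bar\xi_{\sigma_n},\qquad M_n=\Theta_{\sigma_n}.
\]
The $\sigma_n$ are finite stopping times increasing to $\infty$. At each of them the whole construction starts afresh from $(S_n,M_n)$. Condition (a6) says that $(M_n)$ is an aperiodic Harris chain with invariant law $\pi^+$, and that there are no $b>0$ and measurable $\gamma$ with $S_1\in\gamma(M_0)-\gamma(M_1)+b\mathbb Z$, $\bP_{0,\pi^+}$-a.s. Upwards regularity gives $S_1>0$. Stationarity of the increments gives $\mu:=\bP_{0,\pi^+}[S_1]=\bP_{0,\pi^+}[\xi_1^+]/q_0<\infty$. Hence the Markov renewal theorem applies, in the following form.

\begin{theorem}[{Alsmeyer \cite[Theorem 2.1]{Als}}]\label{t:MRT}
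Let $g:\s\times[0,\infty)\to\R$ be measurable. Suppose that $g(v,\cdot)$ is Lebesgue-a.e.\ continuous for $\pi^+$-a.e.\ $v$, and that $\int\pi^+(\dd v)\sum_{k\ge0}\sup_{k\le y<k+1}|g(v,y)|<\infty$. Then, for $\pi^+$-a.e.\ $\theta$,
\[
\lim_{x\to\infty}\bP_{0,\theta}\Big[\sum_{n:\,S_n\le x}g(M_n,x-S_n)\Big]=\frac1\mu\int\pi^+(\dd v)\int_0^\infty g(v,y)\,\dd y .
\]
\end{theorem}

\begin{lemma}\label{l:01}
If a measurable set $B$ of paths is unaffected by time shifts and by translations, then $\bP_{0,\theta}(B)$ is independent of $\theta$ and equals $0$ or $1$. In particular, for every $\theta$, $\bP_{0,\theta}$-a.s., $\sup_t\xi_t=\infty$ and $\Theta$ visits every non-empty open set.
\end{lemma}

\begin{proof}
The function $\theta\mapsto\bP_{0,\theta}(B)$ is bounded and harmonic for the Harris chain $(M_n)$, so it is constant \cite[Theorem 17.1.5]{MT}. Thus $\bP_{0,\theta}(B\mid\mathcal F_t)$ is constant, and it converges to $\1_B$.

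Under $\bP_{0,\pi^+}$ the increments of $(S_n)$ are stationary and positive, so $S_n\to\infty$. Under $\bP_{0,\pi}$, $\Theta$ is stationary by \eqref{WR}, so it visits a non-empty open set $O$ at arbitrarily large times with probability at least $\pi(O)>0$. Now apply the first assertion.
\end{proof}

\section{Duality}\label{s:dual}

\subsection{The two-sided process}
Let $\bQ_{y,\theta}$ be the law of the c\`adl\`ag path $(Y_t)_{t\in\R}$ for which $(Y_t)_{t\ge0}$ and $(Y_{(-t)-})_{t\ge0}$ are independent, with laws $\bP_{y,\theta}$ and $\hP_{y,\theta}$. Put
\[
\nu=\mathrm{Leb}\otimes\pi,\qquad \bQ=\int\nu(\dd y,\dd\theta)\,\bQ_{y,\theta},\qquad \bQ_\pi=\int\pi(\dd\theta)\,\bQ_{0,\theta}.
\]

\begin{lemma}\label{l:Q}
$\bQ$ is invariant under translations and time shifts. If $F\ge0$ is unaffected by translations, then $\bQ_\pi[F\circ\vartheta_t]=\bQ_\pi[F]$.
\end{lemma}

\begin{proof}
Invariance under translations is clear. By \eqref{WR} and a change of variable, $\nu(\dd u)\bP_u(Y_t\in\dd u')=\nu(\dd u')\hP_{u'}(Y_t\in\dd u)$. Applying this once for each negative time, we find that for $t_1<\dots<t_n$ the distribution of $(Y_{t_1},\dots,Y_{t_n})$ under $\bQ$ is
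\[
\nu(\dd u_1)\bP_{u_1}(Y_{t_2-t_1}\in\dd u_2)\cdots\bP_{u_{n-1}}(Y_{t_n-t_{n-1}}\in\dd u_n).
\]
This depends only on the differences of the times. Finally, integrating over the initial level,
\[
\bQ_\pi[F\circ\vartheta_t]=\bQ[F\circ\vartheta_t;\,0<\xi_t\le1]=\bQ[F;\,0<\xi_0\le1]=\bQ_\pi[F].\qedhere
\]
\end{proof}

\subsection{Long time behaviour}
Let $m=\bP_{0,\pi}[\xi_1]$, which is finite by (a5).

\begin{lemma}\label{l:m}
$\bQ_\pi$-a.s., $\xi_t/t\to m$ as $t\to\pm\infty$. The limit as $t\to+\infty$ also holds $\bP_{0,\theta}$-a.s.\ for every $\theta$. Moreover, $m=\bQ_\pi[\bar\xi_1-\bar\xi_0]>0$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\xi_n/n$ has the same limit as $n\to+\infty$ and as $n\to-\infty$, a.s.\ and in $L^1(\bQ_\pi)$. By (a5), $\sup_{n\le s\le n+1}|\xi_s-\xi_n|=o(|n|)$ a.s. By Lemma \ref{l:01} the limit is constant, hence equal to $m$, and the convergence as $t\to+\infty$ holds from every $\theta$.

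The event $B=\{\bar\xi_0<\infty\}$ is shift invariant, and $\bQ_\pi(B)>0$ by Lemma \ref{l:h}. On $B$ the variables $D_n=\bar\xi_{n+1}-\bar\xi_n\ge0$ are stationary, they are integrable by (a5), and their averages tend to $\max(m,0)$. Hence
\[
\bQ_\pi[D_0;B]=\max(m,0)\,\bQ_\pi(B).
\]
If $m\le0$, all $D_n$ vanish on $B$, which contradicts $\sup_{t\ge0}\xi_t=\infty$. So $m>0$. Then $\xi_t\to-\infty$ as $t\to-\infty$, so $\bQ_\pi(B)=1$ and $\bQ_\pi[D_0]=m$.
\end{proof}

\subsection{The process started from $-\infty$}
From now on, two-sided paths are restricted to those with $\xi_t/t\to m$ at both ends. Call a functional $F$ \emph{invariant} if $F\circ\vartheta_t=F$ for all $t$. Call a finite random time $T$ \emph{covariant} if $T\circ\vartheta_t=T-t$ for all $t$. The passage times $T_x=\inf\{t\in\R:\xi_t>x\}$ are covariant. Apart from its endpoints, the set of levels $x$ with $0<T_x\le1$ is the interval $(\bar\xi_0,\bar\xi_1)$. Therefore
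\[
\bQ(0<T_0\le1)=\int_\R\bQ_\pi(0<T_{-y}\le1)\,\dd y=\bQ_\pi[\bar\xi_1-\bar\xi_0]=m ,
\]
and
\[
\bP^*:=m^{-1}\bQ(\,\cdot\,;\,0<T_0\le1)
\]
is a probability measure. We only ever apply it to invariant functionals.

\begin{proposition}\label{p:palm}
Let $F\ge0$ be invariant and let $T$ be covariant.
\begin{itemize}
\item[(i)] $\bP^*[F]=m^{-1}\bQ[F;\,0<T\le1]$.
\item[(ii)] $\bP^*[F(\omega+c)]=\bP^*[F]$ for all $c\in\R$.
\item[(iii)] Suppose that $T$ is a stopping time of the right continuous natural filtration $(\mathcal G_t)_{t\in\R}$ and that $F$ is $\mathcal G_T$-measurable. Then, for every $G\ge0$,
\[
\bP^*\big[F\,G(Y_{T+\cdot})\big]=\bP^*\big[F\,\bP_{Y_T}[G]\big].
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) By the shift invariance of $\bQ$,
\[
\bQ[F;\,0<T\le1,\ t<T_0\le t+1]=\bQ[F;\,-t<T\le1-t,\ 0<T_0\le1].
\]
Integrate over $t\in\R$.

(ii) Apply (i) to $T_{-c}(\omega)=T_0(\omega+c)$ and use the translation invariance of $\bQ$.

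(iii) By (i), both sides can be computed under $\bQ$ on $\{0<T\le1\}$. There the identity is the strong Markov property of $(Y_t)_{t\ge0}$.
\end{proof}

We \emph{define} $\rho$ to be the law of $(\Theta_{T_0-},\xi_{T_0-},\Theta_{T_0},\xi_{T_0})$ under $\bP^*$, and $\rho^\oplus$ and $\rho^\ominus$ to be the laws of $Y_{T_0-}$ and $Y_{T_0}$.

\section{MAPs conditioned to stay negative}\label{s:neg}

Let $R_t=Y_{(T_0-t)-}$, $t\ge0$, be the path seen backwards from $T_0$. It is an invariant functional.

\begin{proposition}\label{p:rev}
There is a family $\dP$ satisfying (C1) for which the law of $R$ under $\bP^*$ is $\dP_{\rho^\oplus}$.
\end{proposition}

\begin{proof}
\emph{Starting below $0$.} For $y<0$, Lemma \ref{l:h} allows us to set $\dP_{y,\theta}=\hP_{y,\theta}(\,\cdot\mid\tau_0^+=\infty)$. Let $L=\sup\{t:\xi_t>0\}$, with $L=0$ if the set is empty. Regularity of the dual, applied at the first visit to $[0,\infty)$ after each rational time, shows that
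\begin{equation}\label{neg}
\xi_t<0\quad\text{for all }t>L,\qquad\hP\text{-a.s.}
\end{equation}
So the conditioned process stays in $(-\infty,0)\times\s$, and it inherits the Markov property from $\hP$. As $q\downarrow0$,
\[
\hP_{y,\theta}(\Lambda,\,t<\mathbf e_q<\tau_0^+)=\hP_{y,\theta}\big[(\e^{-qt}-\e^{-q\tau_0^+})^+;\Lambda\big]\longrightarrow\hP_{y,\theta}(\Lambda,\,\tau_0^+=\infty).
\]
Dividing by the same quantity with $t=0$ and $\Lambda$ the whole space gives the limit in (C1).

\emph{The last exit.} On $\{T_0<0\}$, the time $-T_0$ is the time $L$ of the backward path $(Y_{(-t)-})_{t\ge0}$. By Proposition \ref{p:palm}(i) with $T=T_0+2$, $R$ therefore has the law of $Y_{L+\cdot}$ under $m^{-1}\hP_\nu(\,\cdot\,;\,1\le L<2)$.

Fix $u\ge0$. Let $J$ be the set of times $t>0$ with $\xi_t<0$ and $\sup\{s\le t:\xi_s>0\}=t-u$. If $u>0$, its points are at least $u$ apart. If $u=0$, they are jump times. In both cases $J$ is enumerated without repetition by stopping times $U_k$. On $\{L\ge1,\ \xi_{L+u}<0\}$ we have $L+u\in J$. Moreover, a finite $U_k$ equals $L+u$ exactly when $\xi$ stays non-positive after $U_k$. For functionals $\Phi,G\ge0$, the strong Markov property now gives
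\begin{multline*}
\hP_\nu\big[\Phi((Y_{L+s})_{s\le u})\,G(Y_{L+u+\cdot});\ 1\le L<2,\ \xi_{L+u}<0\big]\\
=\sum_k\hP_\nu\big[\Phi((Y_{U_k-u+s})_{s\le u})\,h(Y_{U_k})\,\dP_{Y_{U_k}}[G];\ 1\le U_k-u<2\big].
\end{multline*}
We get the same sum if $G(Y_{L+u+\cdot})$ is replaced on the left by $\dP_{Y_{L+u}}[G]$. Hence
\begin{equation}\label{MR}
\text{given $(R_s)_{s\le u}$, on $\{R_u\in(-\infty,0)\times\s\}$, the law of $R_{u+\cdot}$ is $\dP_{R_u}$.}
\end{equation}
By \eqref{neg}, this event is almost sure when $u>0$.

\emph{Starting at $0$.} Let $\dP_{0,\theta}$ be a regular conditional law of $R$ given $R_0=(0,\theta)$. For $\rho^\oplus$-a.e.\ $(0,\theta)$, this law starts at $(0,\theta)$, is negative at all positive times, and satisfies \eqref{MR} for all rational $u>0$. It then satisfies \eqref{MR} for all $u>0$, because the laws started below $0$ are Markov. The remaining states $(0,\theta)$ carry no $\rho^\oplus$-mass and are not reached from elsewhere, so any Markovian choice will serve there. For definiteness, let the process wait for an exponential time and restart from $(-1,\theta)$.

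The resulting family is Markov. By its construction and by \eqref{MR} with $u=0$, $R$ has law $\dP_{\rho^\oplus}$.
\end{proof}

\begin{remark}
In \cite{KRSY} the laws $\dP_{0,\theta}$ are built from excursion measures. Since (C4)(4) determines them for $\rho^\oplus$-a.e.\ $(0,\theta)$, the two families can differ only at states that play no part in (C2)--(C5).
\end{remark}

\section{Stationary overshoots of MAPs}\label{s:over}

Undershoots will be dealt with in Section \ref{s:conv}. Here we only need the overshoot and the rescaled clock,
\[
Z_x=(\xi_{\tau_x^+}-x,\,\Theta_{\tau_x^+}),\qquad V_x=\int_0^{\tau_x^+}\e^{\alpha(\xi_s-x)}\dd s .
\]

\begin{proposition}\label{p:over}
For every $\theta\in\s$, under $\bP_{0,\theta}$, the law of $Z_x$ converges weakly to $\rho^\ominus$ as $x\to\infty$, and $\lim_{K\to\infty}\limsup_{x\to\infty}\bP_{0,\theta}(V_x>K)=0$.
\end{proposition}

\begin{proof}
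Let $f$ be bounded and continuous, and put $g_1(v,y)=\bP_{0,v}[f(Z_y);\,S_1>y]$. Splitting according to the index $n$ with $S_n\le x<S_{n+1}$, we get
\[
\bP_{0,\theta}[f(Z_x)]=\bP_{0,\theta}\Big[\sum_{n:\,S_n\le x}g_1(M_n,x-S_n)\Big].
\]
Since $y\mapsto Z_y$ is right continuous, so is $g_1(v,\cdot)$, which therefore has at most countably many discontinuities. Also $\sum_k\sup_{[k,k+1)}|g_1(v,\cdot)|\le\|f\|_\infty(1+\bP_{0,v}[S_1])$. By Theorem \ref{t:MRT}, $\bP_{0,\theta}[f(Z_x)]$ converges to a constant $c(f)$ for $\pi^+$-a.e.\ $\theta$.

Next, under $\bP_{0,\pi^+}$, $S_n/n$ has an integrable limit and $S_n/\sigma_n\to m>0$. So $\sigma_n/n$ has an integrable limit, and Birkhoff's theorem gives $\bP_{0,\pi^+}[\sigma_1]<\infty$. Put
\[
g_2(v,y)=\bP_{0,v}\Big[\int_0^{\sigma_1}\e^{-\alpha|y-\bar\xi_s|}\dd s\Big].
\]
Then $\sum_k\sup_{[k,k+1)}g_2(v,\cdot)$ is at most a constant times $\bP_{0,v}[\sigma_1]$. Also, $g_2(v,\cdot)$ is finite and continuous for $v$ outside a $\pi^+$-null set, which the chain avoids from $\pi^+$-a.e.\ starting point. Since $\xi_s\le\bar\xi_s\le x$ for $s<\tau_x^+$,
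\[
\bP_{0,\theta}[V_x]\le\bP_{0,\theta}\Big[\sum_{n:\,S_n\le x}g_2(M_n,x-S_n)\Big].
\]
By Theorem \ref{t:MRT}, $\limsup_x\bP_{0,\theta}[V_x]<\infty$ for $\pi^+$-a.e.\ $\theta$.

Now let $\theta$ be arbitrary. By Harris recurrence, there is a finite first index $N$ at which the chain enters a fixed set of full $\pi^+$-measure where both conclusions hold. Let primes refer to the path $Y_{\sigma_N+\cdot}$ translated to start at level $0$. For $x>S_N$,
\[
Z_x=Z'_{x-S_N},\qquad V_x=\e^{-\alpha x}A_{\sigma_N}+V'_{x-S_N}.
\]
Conditioning at $\sigma_N$, and using bounded convergence and Fatou's lemma, we obtain $\bP_{0,\theta}[f(Z_x)]\to c(f)$ and the assertion about $V_x$.

It remains to identify $c(f)$. By Proposition \ref{p:palm}(ii), $(\xi_{T_{-x}}+x,\Theta_{T_{-x}})$ has law $\rho^\ominus$ under $\bP^*$. By Proposition \ref{p:palm}(iii) at $T_{-x}$,
\[
\rho^\ominus[f]=\int\rho^\ominus(\dd y,\dd v)\,\bP_{0,v}[f(Z_{x-y})].
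\]
The right-hand side tends to $c(f)$ as $x\to\infty$.
\end{proof}

\part{Main result and its proof}

\section{Assumptions and main result}\label{s:main}

Besides the five assumptions of Section \ref{s:prelim}, \cite{KRSY} requires the L\'evy system of the MAP to have additive functional $H_t=t$, and imposes the following.
\begin{itemize}
\item[(a2)] $\Theta$ is positive recurrent with invariant law $\pi$. The continuous part of $\xi^+$ is $\int_0^ta^+(\Theta_s^+)\dd s$, where $a^+$ is everywhere positive or identically zero.
\item[(a4)] $\hP_{0,\theta}(\xi_\delta\in\cdot,\Theta_\delta\in\cdot)\ge\phi_\theta\otimes\psi$ for some $\delta>0$, a probability measure $\psi$, and measures $\phi_\theta$ with $\inf_\theta\phi_\theta(\R)>0$.
\item[(a8)] $\inf_v[\ell^+(v)+\mathrm n_v^+(1-\e^{-\zeta})]>0$ and $\mathrm n^+_v(\zeta)<\infty$ for all $v$, where $\ell^+$ is the drift of $\bar L^{-1}$.
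\end{itemize}
We do not need these.

\begin{theorem}\label{t:main}
Assume (a1), (a3), (a5), (a6) and (a7).
\begin{itemize}
\item[(i)] If $\s$ is compact, then (C1)--(C5) hold.
\item[(ii)] For arbitrary $\s$, (C1)--(C3) and parts (2), (4) and (5) of (C4) hold. The limits in (C4)(1) and (C5) hold as $z\to0$ with $\arg z$ in any compact subset of $\s$. The law $\P_0$ gives the only self-similar, right continuous Markov extension satisfying (5).
\end{itemize}
\end{theorem}

\section{Limits of applicability}\label{s:ex}

The restriction on $\arg z$ in Theorem \ref{t:main}(ii) cannot be removed, even under (a1)--(a8).

\begin{example}\label{ex}
Identify $\R^2$ with $\mathbb C$, and let $\s=\{\theta_n:n\ge0\}$ with $\theta_n=\e^{\mathrm i/(n+1)}$. For each $n\ge1$, let $\Theta$ jump from $\theta_n$ to $\theta_{n-1}$ at rate $1$, and from $\theta_0$ to $\theta_n$ at rate $2^{-n}$. Let $\xi$ be an independent Brownian motion with unit drift.

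The chain is positive recurrent, with $\pi(\theta_0)=1/3$ and $\pi(\theta_n)=2^{1-n}/3$ for $n\ge1$. It descends one step at a time at unit rate, which gives (a1). The dual chain also jumps at total rate $1$, and goes from each $\theta_n$, $n\ge1$, to $\theta_0$ at rate $1/2$. This gives (a4) with $\psi=\delta_{\theta_0}$. Take $\bar L=\bar\xi$. Then $\xi_t^+=t$, $S_1$ is exponential, and $\Theta^+$ is $\Theta$ time-changed by an independent subordinator. This gives (a2) and (a6). Conditions (a3), (a5), (a7) and (a8) reduce to standard properties of Brownian motion with drift, and $H_t=t$.

Let $z_n=\theta_n/n\to0$. Started from $(-\log n,\theta_n)$, the MAP passes level $0$ after a time of order $\log n$. In that time $\Theta$ makes a number of jumps of order $\log n$. So under $\P_{z_n}$, $X_{\tau_1^\ominus}$ tends in probability to the point $1\notin\h$. The only candidate for the limit law is the $\P_0$ of Theorem \ref{t:main}, since it is the limit along rays, and under it $X_{\tau_1^\ominus}\in\h$. Thus the unrestricted form of (C5) fails. By Lemma \ref{l:exit} below, so does that of (C4)(1).
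\end{example}

\section{Construction of the entrance law}\label{s:constr}

For a two-sided path put $A_t=\int_{-\infty}^t\e^{\alpha\xi_s}\dd s$. Since $\xi_t/t\to m>0$ at both ends, $A$ is a homeomorphism from $\R$ onto $(0,\infty)$. Let $\varphi$ be its inverse, and set
\[
X_0=0,\qquad X_t=\e^{\xi_{\varphi(t)}}\Theta_{\varphi(t)}\quad(t>0).
\]
The path $X$ is c\`adl\`ag in $\R^d$ and is an invariant functional. We define $\P_0$ to be its law under $\bP^*$.

\begin{proposition}\label{p:P0}
(C3) and parts (2), (4) and (5) of (C4) hold. Under $\P_0$, the strong Markov property holds at positive stopping times. The pair $(X_{\tau_1^\ominus-},X_{\tau_1^\ominus})$, in the coordinates $(\arg,\log\|\cdot\|)$, has law $\rho$.
\end{proposition}

\begin{proof}
By construction $X_t\in\h$ for all $t>0$, which gives (5). Translating $\xi$ by $\log c$ turns $X$ into $(cX_{c^{-\alpha}t})_{t\ge0}$, so Proposition \ref{p:palm}(ii) gives the scaling property. If $0<\sigma<\infty$ is a stopping time of $X$, then $T=\varphi(\sigma)$ is a covariant stopping time, and $X_{\sigma+\cdot}$ is the transform \eqref{LK} of $Y_{T+\cdot}$. So Proposition \ref{p:palm}(iii) gives the strong Markov property, and (2) follows. The statement about $\rho$ holds because $\tau_1^\ominus=A_{T_0}$.

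By Proposition \ref{p:rev}, $\P_\varrho^\searrow$ is the law of the transform \eqref{LK} of $R$. The clock of $R$ at time $s$ is $A_{T_0}-A_{T_0-s}$. The transform of $R$ therefore has lifetime $\bar\zeta=\tau_1^\ominus$ and equals $(X_{(\tau_1^\ominus-t)-})_{t<\tau_1^\ominus}$. It tends to $0$ at its lifetime, and its reversal is $(X_t)_{t<\tau_1^\ominus}$. This proves (C3), and (4) for $r=1$. Scaling gives (4) for all $r$.
\end{proof}

\section{Convergence to the entrance law}\label{s:conv}

Let $\mathbb D$ be the space of c\`adl\`ag paths in $\R^d$. Recall that $w_n\to w$ in $\mathbb D$ means that $w_n\circ\lambda_n\to w$ locally uniformly, for some increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ that tend to the identity. This last convergence may be taken to be either uniform or locally uniform; see \cite[Theorem VI.1.14]{JS} and \cite[Proposition 3.5.3]{EK}.

\begin{lemma}\label{l:cont}
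The maps $(y,\theta)\mapsto\bP_{y,\theta}$ on $\R\times\s$ and $z\mapsto\P_z$ on $\h$ are weakly continuous.
\end{lemma}

\begin{proof}
The first assertion holds for every Feller process \cite[Theorem 4.2.5]{EK}. By Lemma \ref{l:m}, $A_\infty=\infty$ a.s., so it suffices to show that \eqref{LK} is continuous on the set of paths with this property. Suppose that $\omega_n\circ\lambda_n\to\omega$ locally uniformly, with $\lambda_n$ as above. By bounded convergence, the clocks $A^n$ tend to $A$ locally uniformly. Hence $\kappa_n=A^n\circ\lambda_n\circ A^{-1}$ tends to the identity, and $X^n\circ\kappa_n\to X$, both locally uniformly.
\end{proof}

We fix a convenient metric. Let $\mathsf d(w,w')$ be the infimum of $1$ and of those $\eps>0$ for which some increasing homeomorphism $\lambda$ satisfies
\[
\sup_t|\lambda(t)-t|\le\eps,\qquad \|w(\lambda(t))-w'(t)\|\le\eps\ \text{ whenever }t\wedge\lambda(t)\le1/\eps .
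\]
The triangle inequality follows by composing time changes, since $1/(\eps+\eps')+\eps'\le1/\eps$ when $\eps+\eps'\le1$. So $\mathsf d$ is a metric for the Skorokhod topology. Take $\lambda$ linear on $[0,\eta]$ and equal to $t+a$ afterwards, and let $\eta\downarrow0$. This gives
\[
\mathsf d(w,w(a+\cdot))\le a+2\sup_{s\le a}\|w(s)\|.
\]
Let $\beta(\P,\P')$ be the supremum of $|\P[F]-\P'[F]|$ over all $1$-Lipschitz functions $F:\mathbb D\to[0,1]$. This metric induces weak convergence \cite[Theorem 11.3.3]{Dud}. Let $z\in\h_0$, let $\sigma$ be a finite stopping time (positive if $z=0$), and let $\chi$ be the law of $X_\sigma$ under $\P_z$. The strong Markov property gives
\begin{equation}\label{cut}
\beta(\P_z,\P_\chi)\le\P_z\Big[1\wedge\Big(\sigma+2\sup_{s\le\sigma}\|X_s\|\Big)\Big].
\end{equation}
Put $u(z)=\beta(\P_z,\P_0)$. By Lemma \ref{l:cont}, $u:\h\to[0,1]$ is continuous.

\begin{proposition}\label{p:conv}
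As $x\to\infty$, $u(\e^{-x}\theta)\to0$ uniformly for $\theta$ in compact subsets of $\s$.
\end{proposition}

\begin{proof}
\emph{Along a ray.} Fix $\theta\in\s$ and $r>0$, and put $y=x+\log r$. The pair $(\tau_r^\ominus,X_{\tau_r^\ominus})$ under $\P_{\e^{-x}\theta}$ has the law of
\[
\big(r^\alpha V_y,\ r\exp(\xi_{\tau_y^+}-y)\,\Theta_{\tau_y^+}\big)
\]
under $\bP_{0,\theta}$. By Proposition \ref{p:over}, the law $\chi_x$ of the second component converges to the law $\chi$ of $X_{\tau_r^\ominus}$ under $\P_0$. By Lemma \ref{l:cont}, $\P_{\chi_x}\to\P_\chi$. Applying \eqref{cut} at $\tau_r^\ominus$, under both $\P_{\e^{-x}\theta}$ and $\P_0$, we get
\[
\limsup_{x\to\infty}u(\e^{-x}\theta)\le\limsup_{y\to\infty}\bP_{0,\theta}\Big[1\wedge\big(r^\alpha V_y+2r\exp(\xi_{\tau_y^+}-y)\big)\Big]+\P_0\Big[1\wedge\big(\tau_r^\ominus+2\|X_{\tau_r^\ominus}\|\big)\Big].
\]
As $r\downarrow0$, the first term tends to $0$ by the tightness in Proposition \ref{p:over}, and the second by scaling.

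\emph{Uniformity.} Fix $\eps>0$ and a compact set $K\subset\s$. The sets
\[
C_n=\{\theta\in\s:u(\e^{-x}\theta)\le\eps\text{ for all }x\ge n\}
\]
are closed, and by the first step they cover $\s$. By Baire's theorem, some $C_n$ contains a non-empty open set $O$. The events
\[
B_k=\Big\{\sup_{s\le k}|\xi_s|<k,\ \ \Theta_s\in O\text{ for some }s<k\Big\}
\]
are open in the Skorokhod topology, and $\bP_{0,\theta}(B_k)\uparrow1$ for every $\theta$ by Lemma \ref{l:01}. By Lemma \ref{l:cont}, the sets $\{\theta:\bP_{0,\theta}(B_k)>1-\eps\}$ are open. They increase to $\s$, so one of them contains $K$. Fix such a $k$.

Let $\sigma=k\wedge\inf\{s:\Theta_s\in O\}$. On $B_k$ we have $\Theta_\sigma\in C_n$, because $C_n$ is closed. Apply \eqref{cut} at the corresponding time for $X$, and use $\beta(\P_\chi,\P_0)\le\int u\,\dd\chi$. For $\theta\in K$ and $x\ge n+k$ this yields
\[
u(\e^{-x}\theta)\le k\e^{\alpha(k-x)}+2\e^{k-x}+\eps+2\bP_{0,\theta}(B_k^c).
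\]
Hence $\limsup_{x\to\infty}\sup_{\theta\in K}u(\e^{-x}\theta)\le3\eps$.
\end{proof}

\begin{lemma}\label{l:exit}
For every $r>0$, the map $w\mapsto(w(\tau_r^\ominus-),w(\tau_r^\ominus))$ is continuous at $\P_0$-a.e.\ $w$.
\end{lemma}

\begin{proof}
Write $\tau_r$ for $\tau_r^\ominus$, and let $w$ be an unbounded path starting at $0$. Call $r$ \emph{good} if $r'\mapsto\tau_{r'}(w)$ is continuous at $r$, and $r$ is not the norm of $w(t-)$ or of $w(t)$ at any jump time $t$. All but countably many $r$ are good. By Fubini's theorem and scaling, each fixed $r$ is $\P_0$-a.s.\ good.

Let $r$ be good and let $w_n\to w$. Time changes do not alter the exit pair, so we may suppose that the convergence is locally uniform. For each $\eps\in(0,r)$ we then have $\tau_{r-\eps}(w)\le\tau_r(w_n)\le\tau_{r+\eps}(w)$ for large $n$. Thus $\tau_r(w_n)\to\tau_r(w)$, which suffices if $w$ is continuous at $\tau_r$. Otherwise $\|w(\tau_r-)\|<r<\|w(\tau_r)\|$, so $\tau_{r\pm\eps}(w)=\tau_r(w)$ for small $\eps$. Then $\tau_r(w_n)=\tau_r(w)$ for large $n$, and the pairs again converge.
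\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:rev} and \ref{p:P0} give (C1), (C3) and parts (2), (4) and (5) of (C4). Proposition \ref{p:conv} gives (C4)(1).

\emph{(C5) and (C2).} By Lemma \ref{l:exit} and the continuous mapping theorem, the exit pairs converge in law in $\R^d\times\R^d$. All these laws, including the limit, are carried by $\h\times\h$. So they converge in that space, and hence in the coordinates $(\arg,\log\|\cdot\|)$. For $r=1$ the limit is $\rho$, by Proposition \ref{p:P0}. This is (C5). Its special case $z=\e^{-x}\theta$, $r=1$, is (C2).

\emph{The Feller property.} Let $\s$ be compact, so that $z\mapsto\P_z$ is continuous on $\h_0$. Fix $t>0$ and $f\in C_0(\h_0)$. For $z\in\h$, the stopping times $\varphi(t-1/n)$ increase strictly to $\varphi(t)$, so by quasi-left continuity $X$ is $\P_z$-a.s.\ continuous at $t$. The Markov property at $t/2$ extends this to $z=0$. Hence $z\mapsto\P_z[f(X_t)]$ is continuous.

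Suppose that $\|z_n\|\to\infty$. Passing to a subsequence, we may assume that $\arg z_n\to\theta$. The law of $X_t/\|z_n\|$ under $\P_{z_n}$ is that of $X_{t\|z_n\|^{-\alpha}}$ under $\P_{\arg z_n}$, which tends to $\delta_\theta$ by Lemma \ref{l:cont}. So $\P_{z_n}[f(X_t)]\to0$. Continuity of the semigroup at $t=0$ follows from the right continuity of the paths.

\emph{Uniqueness.} Let $\P_0'$ give a right continuous Markov extension satisfying (5). Then $X$ lies in $\h$ at arbitrarily small rational times, and by the Markov property it stays in $\h$ afterwards. So, for $\eps>0$, the law of $X_{\eps+\cdot}$ is $\P_0'[\P_{X_\eps}(\cdot)]$, and it tends to $\P'_0$ as $\eps\downarrow0$. If $\s$ is compact, it also tends to $\P_0$, by (C4)(1) and because $X_\eps\to0$. If $\s$ is arbitrary and $\P_0'$ is self-similar, then $X_\eps$ has the law of $\eps^{1/\alpha}X_1$, and convergence along rays gives the same limit. In both cases $\P_0'=\P_0$.

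Finally, let $\s$ be compact and suppose instead that the extension is Feller. Then $\P_0'[f(X_t)]=\lim_{z\to0}\P_z[f(X_t)]=\P_0[f(X_t)]$ for all $f\in C_0(\h_0)$ and $t>0$. So $X_t\ne0$ a.s.\ for each $t>0$. Thus (5) holds, and again $\P_0'=\P_0$.
\end{proof}

\end{document}
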